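# The Necessity of Consistent Conjectures in Dynamic Matching Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doval and Schenone (2024) show that a two-sided dynamic matching market has a solution when agents' conjectures about waiting are *consistent*, and ask whether consistency is necessary. We prove a converse. Fix today's market, each agent's conjecture about who else waits, and each agent's reservation value. A solution exists for every future compatible with these data if and only if the data are weakly consistent. For solution concepts built by iterated elimination in economies without ties, nonemptiness is equivalent to consistency itself. This identifies the finest such concept, and it characterizes dynamic stability and its continuation-value-respecting refinement. In a single economy, by contrast, deciding existence is NP-complete, and existence can fail once one firm has two seats. We also show that sophisticated dynamic stability refines continuation-value-respecting dynamic stability, which settles a second open question.

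## 1 Introduction

In this paper, we determine what agents must believe about waiting for a dynamic matching market to be guaranteed a solution. Agents arrive over time, and matching is one-to-one and irreversible. An agent who turns down a partner today must form a conjecture about who will be available tomorrow. The worst outcome in that conjecture is the agent's reservation value.

Doval and Schenone (2024, Theorem 1) give a sufficient condition for existence. Compute a stable matching of today's market with the reservation values as outside options. Conjectures are *consistent* if the agents who wait in such a matching regard the resulting outcome as possible. The authors leave open whether this condition is necessary, and how far consistent solution concepts can be refined.

Our main result, Theorem 1, turns their theorem into an equivalence. Consistency is a property of three objects: today's market, the conjectures about who waits, and the reservation values. We show that a slightly weaker property is necessary and sufficient for these objects to guarantee a solution. Whenever it fails, some future leaves all three objects unchanged and admits no solution. Hence no condition on these objects can improve on weak consistency.

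Theorem 2 gives the corresponding statement for solution concepts. We consider rules that derive an agent's conjecture from today's market and from the payoffs others expect from waiting. On economies without ties, such a rule always yields a solution if and only if it always yields consistent conjectures. This happens exactly when it contains one explicit rule. As a consequence, dynamic stability (Doval, 2022) and continuation-value-respecting (CVR) dynamic stability are each the finest nonempty concept that can be built from the information they use.

Two results mark the limits of the equivalence. In a fixed economy, existence is NP-complete, so no efficiently checkable condition characterizes it unless P = NP (Proposition 1). In many-to-one markets, existence can fail under all conjectures that anticipate a stable continuation (Proposition 2). Finally, Proposition 3 shows that sophisticated dynamic stability refines CVR dynamic stability in every economy.

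**Related literature.** We are closest to Doval and Schenone (2024), whose model we use. The sufficiency half of Theorem 1 is essentially theirs, and it builds on Hafalir (2008) and Doval (2022).

The idea of proving necessity by punishing an omitted conjecture comes from Sasaki and Toda (1996). In static markets with payoff externalities, they show that preference-independent conjectures guarantee existence only if they exclude nothing. Their argument can choose preferences over entire matchings. Here agents care only about their own partner and date, today's utilities are held fixed, and the externality must be produced by a future matching market.

Nicolò, Salmaso, and Saulle (2024, 2026) refine conjectures by iterated elimination, in dynamic markets and in static markets with externalities respectively, and prove existence. Our smallest rule is of this kind. We know their 2024 paper only through its description in Doval and Schenone (2024), and the rule may coincide with theirs. Our contribution is to show that it cannot be refined within the class we study.

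The reduction behind Proposition 1 is in the style of hardness proofs for complete stable matchings when some pairs cannot block (Manlove et al., 2002; Askalidis et al., 2013). Altinok (2019) studies how early hires affect later markets in many-to-one matching with patient agents.

## 2 Model

**Arrivals and matchings.** An economy $E=(A_1,B_1,\dots,A_T,B_T)$ lists the finite, disjoint sets of agents who arrive on sides $A$ and $B$ in each period. A matching $m$ specifies the pairs that form in each period. A pair consists of one available agent from each side, and it leaves the economy for good. Let $N=A_1\cup B_1$.

**Preferences.** Agent $k$ has a discount factor $\delta_k\in[0,1]$ and a utility $u_k(j)$ for each agent $j$ on the other side. The payoff of $k\in N$ is $U(k,m)=\delta_k^{t-1}u_k(j)$ if $k$ matches with $j$ in period $t$, where $0^0=1$. It is $0$ if $k$ never matches. Indifferences are allowed. When we give a preference list, the listed partners have positive, decreasing utilities, and all others have negative utilities.

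**The period-1 market.** The market $M$ consists of $A_1$, $B_1$, and the utilities these agents assign to each other. For $x\in\mathbb R_+^N$, let $M_x$ be the static market in which being single is worth $x_k$ to agent $k$. A matching is *stable* in $M_x$ if each $k$ receives at least $x_k$ and no two agents strictly prefer each other to their outcomes. A stable matching always exists (Gale and Shapley, 1962).

We call $M_x$ *strict* if, for each $k$, the numbers $u_k(j)$ and $x_k$ are pairwise distinct. In that case all stable matchings leave the same agents single (McVitie and Wilson, 1970).

**Waiting sets and continuation economies.** The *waiting set* $W(\mu)$ of a period-1 matching $\mu$ is the set of agents in $N$ that it leaves single. Every waiting set $W$ satisfies

$$|W\cap A_1|-|W\cap B_1|=|A_1|-|B_1|. \tag{1}$$

The continuation economy $E(W)$ has length $T-1$. Its first-period agents are those in $W\cup A_2\cup B_2$, and its later arrivals are as in $E$.

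## 3 Conjectures and solutions

In this section, we recall the solution concept and the existence theorem of Doval and Schenone (2024).

A *conjecture* of $k\in N$ is a nonempty set $\varphi(k)$ of matchings in which $k$ waits in period 1. It defines the *reservation value*
$$r_k=\min\{U(k,m):m\in\varphi(k)\}.$$
A *family of conjectures* specifies conjectures for $E$ and, recursively, for its continuation economies.

**Definition 1 (Solutions).** The solutions of a one-period economy are its stable matchings. Let $T\ge2$, and suppose every continuation economy has a solution. A matching $m$ is a *solution* of $E$ if:

1. its continuation is a solution of $E(W(m_1))$;
2. $U(k,m)\ge r_k$ for all $k\in N$;
3. no $(a,b)\in A_1\times B_1$ has $u_a(b)>U(a,m)$ and $u_b(a)>U(b,m)$.

**Definition 2 (Perfect conjectures).** The conjecture $\varphi(k)$ is *perfect* if there is a nonempty collection $\mathcal W_k$ of waiting sets containing $k$ such that
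$$\varphi(k)=\{m: W(m_1)\in\mathcal W_k\text{ and the continuation of }m\text{ is a solution}\}.$$

In words, $k$ has a view about who else waits and expects some solution to be played afterward. The conjectures of dynamic stability and CVR dynamic stability also restrict how the departing agents are paired. Dropping that restriction changes no reservation value, so we treat these conjectures as perfect.

Except in Section 5.2, conjectures are perfect in every period. Backward induction then shows that all reservation values, and all payoffs in solutions, are nonnegative.

**Definition 3 (Consistency).** Perfect conjectures are *consistent* if every stable matching $\mu$ of $M_r$ satisfies $W(\mu)\in\mathcal W_k$ for all $k\in W(\mu)$. They are *weakly consistent* if some stable matching $\mu$ of $M_r$ satisfies $W(\mu)\in\mathcal W_k$ for all $k\in W(\mu)$ with $r_k>0$.

Doval and Schenone prove that consistency implies existence, and they observe that one stable matching suffices. When $M_r$ is strict, the two notions differ only in exempting agents whose reservation value is zero.

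## 4 Consistency is necessary and sufficient

In this section, we state the converse and explain the construction behind it. We then describe two limits of the result.

Both notions in Definition 3 depend only on the *data*
$$D=\big(M,(\mathcal W_k)_{k\in N},r\big).$$
Any market, any nonempty collections of waiting sets containing their respective agents, and any $r\in\mathbb R^N_+$ may serve as data. Economies with the same data may differ in their later arrivals, in the utilities that involve those arrivals, in their discount factors, and in their later conjectures.

**Theorem 1 (Weak consistency is the exact condition).** *Let $D$ be any data.*

*(a) If $D$ is weakly consistent, then every economy with perfect conjectures and data $D$ has a solution, provided its continuation economies do.*

*(b) If $D$ is not weakly consistent, then some three-period economy with perfect conjectures and data $D$ has no solution, although all its continuation economies do.*

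*(c) If $D$ is not weakly consistent and $M_r$ is strict, then the economy in (b) can be replaced by one with two periods.*

In words, today's data guarantee a solution exactly when they are weakly consistent. In part (c), the continuation is ordinary static stability, so later conjectures play no role. The proof, in Appendix A, rests on the following lemma.

**Lemma 1 (A future that detects one waiting set).** *Fix a market $M$, a vector $x\in\mathbb R_+^N$, a waiting set $W^*$, and an agent $k\in W^*$ with $x_k>0$. There is a two-period economy with period-1 market $M$ in which every $E(W)$ has a unique stable matching. Under that matching, each $j\in W$ has period-1 payoff exactly $x_j$, except that $k$ has less than $x_k$ when $W=W^*$.*

To see the idea, let $k$ be on side $A$. By (1), any other waiting set containing $k$ either omits one of $k$'s competitors or contains an extra agent from side $B$. Either event can be made to start a vacancy chain that frees $k$'s favorite future partner.

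Now suppose the stable matchings of $M_r$ have waiting set $W^*$, but $k$ has ruled $W^*$ out. Apply the lemma with $x=r$. Because no one can obtain more than their reservation value by waiting, any solution must begin with a stable matching of $M_r$. But then $k$ receives less than $r_k$.

**Why the future must vary.** A particular economy may have a solution despite inconsistent conjectures (Doval and Schenone, 2024, Example 1). One might therefore look for a test that is exact economy by economy. The next result rules out an efficient one.

**Proposition 1.** *Fix a rational $\delta\in(0,1)$. Consider two-period economies with rational utilities, no indifferences, and common discount factor $\delta$, in which $\mathcal W_k=\{N\}$ for every $k$. Deciding whether such an economy has a solution is NP-complete.*

Here every agent simply conjectures that nobody matches today. Weak consistency can be checked in these economies by deferred acceptance. Unless P = NP, neither it nor any other condition checkable in polynomial time is equivalent to existence in each economy.

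**Why matching must be one-to-one.** Doval and Schenone also ask for an analogue of consistency in many-to-one markets. Consider two periods, and let side $A$ consist of firms that may have several seats. A firm's payoff is the sum of the discounted utilities of its hires. Period 2 ends in a stable matching of the remaining workers and seats.

A matching is *blocked* in period 1 in either of two cases:

- A firm gains by cancelling a hire.
- A firm and a worker both gain if the firm hires the worker now, into a free seat or in place of another hire.

A firm evaluates such a change by a conjecture. Each conjectured outcome is a period-1 matching in which the firm makes the new set of hires, followed by a stable matching. With one seat per firm, Definition 1 excludes all these blocks.

**Proposition 2.** *There is a two-period economy, in which one firm has two seats and all other firms have one, such that every matching with a stable continuation is blocked, whatever the conjectures.*

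Thus no condition on these conjectures restores existence. In the example, the future market makes two workers complements for a firm with additive preferences. This reproduces the familiar static obstruction (Kelso and Crawford, 1982; Roth and Sotomayor, 1990).

## 5 Solution concepts

### 5.1 Nonempty rules are consistent

We now turn from individual economies to rules that generate conjectures in all of them.

Call an economy *strict* if each agent's utilities $u_k(j)$ are nonzero and distinct, and none of them equals $\delta_k^s u_k(i)$ for any $i$ and $1\le s<T$. Continuation economies of strict economies are strict. The economy in Lemma 1 can be taken strict whenever $M_x$ is strict and the utilities in $M$ are nonzero.

**Definition 4 (Rules).** A *rule* $\rho$ takes three arguments:

- a market $M$ in which each agent's utilities are nonzero and distinct;
- an agent $k\in N$;
- for each $j\ne k$, a finite nonempty set $I_j\subset\mathbb R_+$ that contains none of $j$'s utilities in $M$.

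It returns a nonempty collection $\rho_k(M,I_{-k})$ of waiting sets containing $k$. It is *monotone*: shrinking the sets $I_j$ weakly shrinks this collection.

The set $I_j$ represents the payoffs that $j$ considers possible from waiting. A rule generates conjectures in a strict economy by iterated elimination. Suppose it has already produced solutions for all continuation economies. Let $\mathcal W_k^0$ contain all waiting sets that contain $k$, and put
$$\mathcal W_k^{n+1}=\rho_k(M,I^n_{-k}),$$
where $I_j^n$ is the set of $j$'s payoffs in the perfect conjecture given by $\mathcal W^n_j$.

By monotonicity and finiteness, the sequence decreases to a nonempty fixed point. This fixed point defines the conjectures, and we write $\Sigma^\rho(E)$ for the resulting set of solutions.

The following rules return the sets $W(\mu)$ for period-1 matchings $\mu$ that leave $k$ single and meet the stated requirement.

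- $\rho^\dagger$: there is no further requirement.
- $\rho^{DS}$: every matched agent receives at least $0$, and no two matched agents block. This gives dynamic stability.
- $\rho^{CVR}$: every matched agent $j$ receives at least $\min I_j$, and no two matched agents block. This gives CVR dynamic stability.
- $\rho^*$: for some $x\in\prod_{j\neq k}I_j$, the matching is stable in the market without $k$ with outside options $x$.

**Theorem 2 (Nonemptiness is equivalent to consistency).** *For any rule $\rho$, the following are equivalent:*

*(i) $\Sigma^\rho$ is defined and nonempty in every strict economy.*

*(ii) $\Sigma^\rho$ is nonempty in every strict two-period economy.*

*(iii) $\rho_k(M,I_{-k})\supseteq\rho^*_k(M,I_{-k})$ for all arguments.*

*(iv) The conjectures generated by $\rho$ are defined and consistent in every strict economy.*

In words, an agent may not dismiss any outcome that is stable for the others under payoffs they themselves consider possible. Part (iv) refers to consistency in its original form. The proof is in Appendix B.

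Call a rule *nonempty* if it satisfies (i). Call it the *finest* in a class if, in every strict economy, its solutions are solutions under every rule in that class.

**Corollary 1.** *Each rule below is the finest among the nonempty rules that use only the stated information.*

| Information used | Finest nonempty rule |
|---|---|
| The market $M$ and the sets $I_j$ | $\rho^*$ |
| The market $M$ and the minima of the sets $I_j$ | $\rho^{CVR}$ |
| The market $M$ | $\rho^{DS}$ |
| The sets $A_1$ and $B_1$ | $\rho^\dagger$ |

The last row is the dynamic counterpart of the theorem of Sasaki and Toda. The first two rows give different concepts, as the next example shows.

**Example 1.** Let $A_1=\{a,p\}$, $B_1=\{b,q\}$, $A_2=\emptyset$, and $B_2=\{e\}$, with common discount factor $1/2$. Set $u_a(e)=4$, $u_a(b)=1$, $u_p(e)=3$, and $u_p(q)=2$. Agent $b$ lists only $a$, agent $q$ lists only $p$, and $e$ lists $p$ and then $a$. All other utilities are negative.

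Under $\rho^{CVR}$, agent $a$ may conjecture that nobody matches, in which case $p$ takes $e$. Hence matching $a$ with $b$ and $p$ with $q$ today is a solution. Under $\rho^*$, agent $a$ recognizes that $p$ and $q$ match today whatever they expect. Then $r_a=2$, and $a$ must wait for $e$.

**Remark 1 (Patience).** Lemma 1 uses impatient agents. For rules that depend only on $M$ and the minima of the sets $I_j$, impatience is inessential. Theorem 2 remains true if all agents must share any given $\delta\in(0,1)$, with (iii) restricted to the markets that occur in such economies (see Appendix B).

Some discounting is needed, however. If all discount factors equal $1$, the conjectures $\mathcal W_k=\{N\}$ can be inconsistent and yet always admit a solution: everyone waits until period $T$, and a stable matching is then formed.

### 5.2 Sophisticated dynamic stability

Doval and Schenone's second solution concept, sophisticated dynamic stability (SDS), uses more information than a rule does. Let $E_{\setminus k}$ be the economy in which $k\in N$ arrives in period 2 instead. We identify its matchings with those of $E$ in which $k$ waits.

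The SDS conjecture of $k$ is $\bigcup_n F_n(k)$, where $F_0(k)=\mathrm{SDS}(E_{\setminus k})$. To obtain $F_{n+1}(k)$, add to $F_n(k)$ every matching $m$ with the following three properties:

- $k$ waits in period 1;
- $m_1$ is stable given the reservation values of $F_n$;
- the continuation of $m$ is an SDS solution.

Doval and Schenone show that SDS and CVR solutions exist in every economy, and they ask whether SDS always refines CVR dynamic stability. It does.

**Proposition 3.** *In every economy, with or without indifferences, $\mathrm{SDS}(E)\subseteq\mathrm{CVR}(E)$.*

Their Example 3 shows that the inclusion can be strict. The key step in our proof is that postponing one agent's arrival weakly raises the CVR reservation values of the other period-1 agents.

## 6 Conclusions

Weak consistency is exactly what today's data must satisfy to guarantee a solution. For rules on strict economies, consistency itself is necessary, and $\rho^*$ is the limit of refinement.

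Two questions remain. First, with indifferences, Theorem 1(b) uses three periods and chooses the period-2 conjectures. We do not know whether two periods suffice. Second, Theorem 2 does not cover concepts, such as rational expectations and SDS, that use more information about the future than the sets $I_j$. We have not characterized the nonempty concepts in that larger class.

## Appendix A. Omitted proofs from Section 4

### Proof of Lemma 1

By symmetry, assume $k\in A_1$. The following agents arrive in period 2:

- an agent $\hat j$ on the side opposite to $j$, for each $j\in N$;
- an agent $b^+$ on side $B$, for each $b\in B_1\setminus W^*$;
- an agent $z$ on side $A$ and an agent $d$ on side $B$.

The *signals* are the agents $b^+$ and the agents $\hat a$ with $a\in(W^*\cap A_1)\setminus\{k\}$. All signals are on side $B$. The newcomers' lists are as follows.

| Agent | List |
|---|---|
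| a signal $\hat a$ | $a,\ z$ |
| $\hat b$, for $b\in B_1\setminus W^*$ | $b,\ b^+$ |
| any other $\hat j$ | $j$ |
| $b^+$ | $\hat b,\ z$ |
| $z$ | all signals in some order, then $d$ |
| $d$ | $z,\ k$ |

Among the newcomers, each $j\in N\setminus\{k\}$ accepts only $\hat j$, and $k$ accepts only $d$ and $\hat k$. Write $y_j=u_j(\hat j)>0$. We choose these numbers and the discount factors so that
$$\delta_jy_j=x_j\quad(j\ne k),\qquad \delta_ky_k<\delta_ku_k(d)=x_k, \tag{2}$$
and so that
$$\text{no }(a,b)\in A_1\times B_1\text{ has }u_a(b)\ge y_a\text{ and }u_b(a)\ge y_b. \tag{3}$$
To do so, take $L>0$ such that $L/2$ exceeds every $x_j$ and every utility in $M$. Set $\delta_j=x_j/L$ for all $j$, $y_j=L$ for $j\neq k$, $u_k(d)=L$, and $y_k\in(L/2,L)$.

If $M_x$ is strict and the utilities in $M$ are nonzero, this economy is strict for generic choices of $L$, $y_k$, and the remaining free parameters. The rest of the proof uses only (2) and (3).

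Fix a waiting set $W$ and a stable matching of $E(W)$. Each $j\in W$ obtains utility at least $y_j$, because $\hat j$ ranks $j$ first. By (3), no two members of $W$ are matched to each other. Hence each $j\in W\setminus\{k\}$ is matched with $\hat j$. If $k\in W$, then $k$ is matched with $d$ or $\hat k$.

If $b\in B_1\setminus W^*$ is not in $W$, then $\hat b$ and $b^+$ are each other's best available partners and so are matched. Call a signal *free* if it is not matched with its first choice. We have shown that $\hat a$ is free exactly when $a\notin W$, and that $b^+$ is free exactly when $b\in W$.

If some signal is free, then $z$ is matched with the best free signal, and $d$ is matched with $k$ whenever $k\in W$. If no signal is free, then $z$ is matched with $d$, and $k$ is matched with $\hat k$ whenever $k\in W$. In both cases everyone else is single, so the stable matching is unique.

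Finally, let $k\in W$. No signal is free if and only if $W\cap A_1\supseteq W^*\cap A_1$ and $W\cap B_1\subseteq W^*\cap B_1$. By (1), this holds if and only if $W=W^*$. The stated payoffs now follow from (2). ∎

### Proof of Theorem 1

**Part (a).** Let $\mu$ be as in the definition of weak consistency. Let $m$ consist of $\mu$ followed by any solution of $E(W(\mu))$.

An agent $k\in W(\mu)$ with $r_k>0$ has $m\in\varphi(k)$, and hence $U(k,m)\ge r_k$. The same inequality holds when $r_k=0$, because continuation payoffs are nonnegative. Every agent in $N$ therefore receives under $m$ at least what $\mu$ gives them in $M_r$. The stability of $\mu$ now implies conditions 2 and 3 of Definition 1.

For the remaining parts we use the following observation.

> **(∗)** Suppose no $j\in N$ can obtain more than $r_j$ by waiting, whatever the waiting set and the continuation solution. Then in any solution $m$, every agent who waits receives exactly their reservation value, and $m_1$ is stable in $M_r$.

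The first claim follows from condition 2 of Definition 1. Payoffs under $m$ then equal payoffs under $m_1$ in $M_r$, so conditions 2 and 3 give the second claim.

**Part (c).** All stable matchings of $M_r$ have the same waiting set $W^*$. Because weak consistency fails, some $k\in W^*$ has $r_k>0$ and $W^*\notin\mathcal W_k$. Apply Lemma 1 with $x=r$.

In the resulting economy, every matching conjectured by an agent $j$ gives $j$ exactly $r_j$. Hence the economy has data $D$. By (∗), a solution would have waiting set $W^*$ and would give $k$ exactly $r_k$. This contradicts the lemma.

**Part (b).** Call a pair $(k,W)$ with $k\in W$ *good* if $W\in\mathcal W_k$ or $r_k=0$, and *bad* otherwise. We construct an economy in which waiting gives $k$ exactly $r_k$ at good pairs and less than $r_k$ at bad pairs.

For each $k\in N$, three agents arrive in period 2: $z_k$ on the side of $k$, and $d_k$ and $f_k$ on the other side. Nobody arrives in period 3. The lists are
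$$z_k:\ f_k,d_k;\qquad d_k:\ z_k,k;\qquad f_k:\ k,z_k.$$
Each newcomer has discount factor $1/2$, and values the first choice at $3$ and the second at $1$.

Choose $L$ above every $r_k$ and every utility in $M$. Set
$$u_k(d_k)=2L,\qquad u_k(f_k)=L,\qquad \delta_k=r_k/(2L),$$
and make all other newcomers unacceptable to $k$.

In $E(W)$, use the following perfect conjectures for period 2.

- If $(k,W)$ is good, $z_k$ conjectures that only $k$ and $d_k$ match in that period.
- If $(k,W)$ is bad, $d_k$ conjectures that only $k$ and $f_k$ match in that period.
- Every other agent conjectures that nobody matches in that period.

We compute the period-2 reservation values. In the first case, $z_k$ obtains $f_k$ in period 3 and so has reservation value $3/2$. In the second case, $d_k$ obtains $z_k$ and also has reservation value $3/2$.

Now suppose nobody matches in period 2. For $k\in W$, the agents $k,z_k,d_k,f_k$ match among themselves in period 3, and both ways of pairing them are stable. Hence the other two newcomers attached to $k$ have reservation value $1/2$, and $k$ has reservation value at most $r_k<L$. For $k\notin W$, agents $z_k$ and $f_k$ match in period 3. The reservation values of $z_k$, $f_k$, and $d_k$ are then $3/2$, $1/2$, and $0$.

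Consider the matching that forms the following pairs in period 2 and none in period 3:

- $(k,d_k)$ and $(z_k,f_k)$, if $(k,W)$ is good;
- $(k,f_k)$ and $(z_k,d_k)$, if $(k,W)$ is bad;
- $(z_k,f_k)$, if $k\notin W$.

It has no blocking pair and meets every reservation value. The agents it leaves for period 3 are the $d_k$ with $k\notin W$, who do not accept each other. Hence it is a solution of $E(W)$.

Next, take any solution of $E(W)$ and any $k\in W$. Evaluated in period 2, the payoff of $k$ is at least $L$, since otherwise $k$ and $f_k$ block. A match in period 3 is worth at most $r_k<L$, so $k$ matches in period 2 with $d_k$ or $f_k$.

If $(k,W)$ is good, then $z_k$ needs at least $3/2$ and must be matched with $f_k$. Thus $k$ obtains $d_k$, with period-1 payoff $r_k$. If $(k,W)$ is bad, then $d_k$ needs at least $3/2$ and must be matched with $z_k$. Thus $k$ obtains $f_k$, with period-1 payoff $r_k/2<r_k$.

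The economy therefore has data $D$. By (∗), a solution would begin with a stable matching $\mu$ of $M_r$ such that $(k,W(\mu))$ is good for all $k\in W(\mu)$. That would make $D$ weakly consistent, a contradiction. ∎

### Proof of Proposition 1

Each reservation value is $\delta$ times the utility of the agent's worst stable outcome in $E(N)$. Deferred acceptance computes these values. A proposed solution can then be checked in polynomial time, so the problem is in NP.

**Construction.** We reduce from 3-SAT with three distinct literals per clause. Let $i$ denote a variable, $\ell\in\{i,\bar i\}$ one of its literals, and $C$ a clause. Create the following agents.

| Arrival | Agent | List |
|---|---|---|
| $A_1$ | $a_\ell$ | $f_i,\ b_\ell$ |
| $A_1$ | $s_i$ | $b_i,\ b_{\bar i}$ |
| $A_1$ | $y_{C\ell}$, for $\ell\in C$ | $g_C,\ g'_C,\ b_\ell,\ z_C$ |
| $B_1$ | $b_\ell$ | $a_\ell$, then all $y_{C\ell}$ in some order, then $s_i$ |
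| $B_1$ | $z_C$ | the three $y_{C\ell}$ in some order |
| $B_2$ | $f_i$ | $a_i,\ a_{\bar i}$ |
| $B_2$ | $g_C$ and $g'_C$ | the three $y_{C\ell}$ in a common order |

Call the side-$A$ agents in the table *principal*. For each principal agent $k$, add agents $p_k\in A_1$ and $q_k\in B_1$, and choose an agent $e_k\in B_2$. Make the $e_k$ distinct and let them include all the agents $f_i,g_C,g'_C$, creating further period-2 agents with empty lists as needed. This is possible because principal agents outnumber the period-2 agents in the table.

Agent $p_k$ lists $e_k$ and then $q_k$. Agent $q_k$ lists $p_k$ and then $k$. Put $p_k$ at the top of $e_k$'s list, and put $q_k$ at the bottom of $k$'s list.

Principal agents value listed period-2 partners in $(1/\delta,1/\delta^2)$. All other utilities of listed partners lie in $(\delta,1)$, and unlisted partners have distinct utilities in $(-1,-\delta)$.

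**Reservation values.** If nobody matches in period 1, then each $p_k$ matches with $e_k$, which exhausts the period-2 arrivals. Each principal agent $k$ then obtains a period-1 agent at least as good as $q_k$. Hence $0<r_k<\delta$ for principal agents, and $0\le r_j<\delta$ for all other $j\in N$.

**A solution yields a satisfying assignment.** In any solution, $p_k$ and $q_k$ match in period 1, since otherwise they block. Every principal agent has a positive reservation value and so must obtain a partner from the table.

Thus $a_i,a_{\bar i},s_i$ occupy $f_i,b_i,b_{\bar i}$. Declare $\ell$ false if $b_\ell$ is matched with $s_i$, and true otherwise. This defines a truth assignment.

The three agents of a clause $C$ must then occupy $g_C,g'_C,z_C$. Let $y_{C\ell}$ be the one matched with $z_C$. If $\ell$ were false, $y_{C\ell}$ and $b_\ell$ would block in period 1. Hence every clause contains a true literal.

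**A satisfying assignment yields a solution.** In period 1, form the following pairs:

- each $p_k$ with $q_k$;
- $a_\ell$ with $b_\ell$, and $s_i$ with $b_{\bar\ell}$, for the true literal $\ell$ of each variable $i$;
- $z_C$ with one $y_{C\ell}$ whose literal is true, for each clause $C$.

In period 2, match the remaining agent $a_{\bar\ell}$ with $f_i$. Match the two remaining agents of each clause with $g_C$ and $g'_C$, giving $g_C$ the higher-ranked one. This continuation is stable.

Every period-1 agent receives more than $\delta$, so all reservation values are met. The agents who wait receive more than $1$ and do not block. Among the other side-$A$ agents, only $s_i$ and the $y_{C\ell}$ can prefer another period-1 partner. Any such partner is an agent $b_\ell$ with $\ell$ true, who holds her first choice. Hence the matching is a solution. ∎

### Proof of Proposition 2

Firms $f$ and $g$ and workers $w$ and $w'$ arrive in period 1. Firms $h$ and $h'$ and workers $y$ and $s$ arrive in period 2. Only $f$ has two seats, and all discount factors equal $1/2$.

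Firm $f$ has $u_f(s)=4$, $u_f(w)=3$, and $u_f(w')=1$, and finds $y$ unacceptable. The other agents value listed partners in $(1/2,1)$, with lists
$$
\begin{array}{ll}
g:\ y,w',w & \qquad w:\ h,h',g,f\\
h,h':\ y,w,w',s & \qquad w':\ h,h',f,g\\
y:\ g,h,h' & \qquad s:\ h,h',f.
\end{array}
$$
In particular, each of $g,w,w'$ prefers any listed partner today to any partner tomorrow.

Fix any period-1 matching in which $f$ hires $n$ workers, and any stable continuation. If $g$ hires nobody in period 1, it hires $y$ in period 2. Thus $g$ takes exactly one of $w,w',y$, and exactly $2-n$ of these three workers remain. They are hired by $h$ and $h'$. Consequently, $s$ goes to $f$ if $n=0$, and to $h$ or $h'$ otherwise.

The payoff of $f$ therefore depends only on its own period-1 hires, and so does not depend on its conjecture. Each possibility is blocked.

| Period-1 hires of $f$ | Payoff of $f$ | Block |
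|---|---|---|
| $\{w'\}$ | $1$ | $f$ cancels the hire |
| $\{w\}$ | $3$ | $f$ adds $w'$ |
| $\{w,w'\}$ | $4$ | $g$ hires $w$ |
| none, and $g$ hires $w'$ | $2$ | $f$ hires $w$ |
| none, and $g$ does not hire $w'$ | $2$ | $g$ hires $w'$ |

∎

## Appendix B. Omitted proofs from Section 5

### Proof of Theorem 2

The implication (i)⇒(ii) is immediate, and (iv)⇒(i) follows from Theorem 1(a).

**(iii)⇒(iv).** We argue by induction on $T$. The case $T=1$ is immediate. For $T\ge2$, the induction hypothesis and Theorem 1(a) give solutions for all continuation economies, so the conjectures are defined.

At the fixed point, $\mathcal W_k=\rho_k(M,I_{-k})$ and $r_j=\min I_j\in I_j$ for every $j$. Let $\mu$ be stable in $M_r$, and let $k\in W(\mu)$. Deleting the single agent $k$ leaves $\mu$ stable with outside options $r_{-k}$. Hence
$$W(\mu)\in\rho^*_k(M,I_{-k})\subseteq\mathcal W_k.$$

**(ii)⇒(iii).** Suppose $W^*\in\rho_k^*(M,I_{-k})\setminus\rho_k(M,I_{-k})$. Let $\mu$ and $x_{-k}\in\prod_{j\ne k}I_j$ witness its membership in $\rho^*_k$. Choose $x_k>0$ above all of $k$'s utilities. Then $\mu$ is stable in the strict market $M_x$, so every stable matching of $M_x$ has waiting set $W^*$.

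Apply Lemma 1 to obtain a strict two-period economy. In it, each $j\neq k$ obtains exactly $x_j$ from waiting, whatever the waiting set. By monotonicity, the conjecture that the rule generates for $k$ satisfies
$$\mathcal W_k=\rho_k\big(M,(\{x_j\})_{j\ne k}\big)\subseteq\rho_k(M,I_{-k}).$$
Thus $W^*\notin\mathcal W_k$, and the vector of reservation values is $x$. By (∗), a solution would have waiting set $W^*$ and would give $k$ exactly $x_k$. This contradicts Lemma 1, so (ii) fails. ∎

### Proof of Corollary 1

We have $\rho^*\subseteq\rho^{CVR}\subseteq\rho^{DS}\subseteq\rho^\dagger$, so all four rules are nonempty by Theorem 2.

Next, if $\rho\subseteq\rho'$ are nonempty rules, then $\Sigma^\rho\subseteq\Sigma^{\rho'}$. Indeed, by induction on $T$, the continuation solutions are nested. By monotonicity, so are the conjectures at every round of elimination. Hence reservation values are weakly higher under $\rho$, which gives the inclusion.

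It remains to show that a nonempty rule $\rho$ in each class contains the rule listed for that class. For the first class, this is Theorem 2(iii). For the others, let $H$ exceed all utilities in $M$ and all elements of the sets $I_j$.

Suppose $\rho$ uses only $M$ and the minima, and put $I'_j=\{\min I_j,H\}$. Any matching allowed by $\rho^{CVR}$ is stable when each matched agent $j$ has outside option $\min I_j$ and each single agent has outside option $H$. Therefore
$$\rho_k(M,I_{-k})=\rho_k(M,I'_{-k})\supseteq\rho^*_k(M,I'_{-k})\supseteq\rho_k^{CVR}(M,I_{-k}).$$

If $\rho$ uses only $M$, the same argument with $I'_j=\{0,H\}$ gives $\rho\supseteq\rho^{DS}$.

Finally, suppose $\rho$ also ignores utilities. Any period-1 matching that leaves $k$ single is allowed by $\rho^{DS}$ in a market where its partners list each other first. Hence $\rho=\rho^\dagger$. ∎

### Details for Remark 1

Only the implication (ii)⇒(iii) needs a new argument. Take $W^*$, $\mu$, and $x$ as in its proof above.

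For each matched agent $j$, choose a generic $x'_j$ strictly between $\max\{x_j,\delta u_j(\mu(j))\}$ and $u_j(\mu(j))$. For each $j\in W^*$, choose a generic $x'_j$ above $x_j$ and above all of $j$'s utilities. Then $\mu$ is stable in $M_{x'}$.

Adding $x'_j$ to $I_j$ does not change its minimum. Monotonicity therefore gives $W^*\notin\rho_k(M,(\{x'_j\})_{j\ne k})$.

In the construction of Lemma 1, give every agent discount factor $\delta$. Set $y_j=x'_j/\delta$ for $j\ne k$, set $u_k(d)=x'_k/\delta$, and choose a generic $y_k\in(x'_k,x'_k/\delta)$. Then (2) holds for $x'$. A pair violating (3) would consist of two agents who are matched under $\mu$ and block it, so (3) holds as well. The proof now concludes as before, with $x'$ in place of $x$. ∎

### Proof of Proposition 3

For a profile $\psi$ of conjectures in $E$, let $\Gamma(\psi)(k)$ be the set of matchings with the following four properties:

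- $k$ waits in period 1;
- the continuation is a CVR solution;
- no two agents who match in period 1 block;
- each agent who matches in period 1 receives at least their reservation value under $\psi$.

The map $\Gamma$ is monotone. Doval and Schenone (2024, proof of Proposition 1) construct the CVR conjectures $\hat\varphi^E$ by iterating it from the set of all matchings in which the respective agent waits. Hence $\hat\varphi^E=\Gamma(\hat\varphi^E)$, and $\hat\varphi^E$ contains every profile $\psi$ with $\psi\subseteq\Gamma(\psi)$. Write $\hat r^E$ for its reservation values.

**Step 1: for all distinct $j,k\in N$, we have $\hat r_j^{E_{\setminus k}}\ge\hat r_j^E$.** Fix $k$, and put $\psi(j)=\hat\varphi^{E_{\setminus k}}(j)$ for $j\ne k$. Let $\psi(k)$ consist of the matchings in which nobody matches in period 1 and the continuation is a CVR solution.

Clearly $\psi(k)\subseteq\Gamma(\psi)(k)$. For $j\neq k$, agent $k$ waits in every matching in $\psi(j)$, so $k$'s reservation value imposes no restriction on these matchings. Moreover, $E$ and $E_{\setminus k}$ have the same continuation economy after any period-1 matching in which $k$ waits. The fixed-point property in $E_{\setminus k}$ thus gives $\psi(j)\subseteq\Gamma(\psi)(j)$. Hence $\psi\subseteq\hat\varphi^E$, which proves the step.

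**Step 2: $\mathrm{CVR}(E_{\setminus k})\subseteq\hat\varphi^E(k)$.** Take a CVR solution of $E_{\setminus k}$. In it, $k$ waits, the continuation is a CVR solution, and no two matched agents block. By Step 1, every $j$ who matches in period 1 receives at least $\hat r_j^E$. The matching therefore lies in $\Gamma(\hat\varphi^E)(k)=\hat\varphi^E(k)$.

**Step 3: induction.** We use induction on $T$ and, for fixed $T$, on $|N|$. When $T=1$, both concepts equal stability. When $N=\emptyset$, the claim reduces to the claim for length $T-1$.

Otherwise, the induction hypothesis and Step 2 give
$$F_0(k)=\mathrm{SDS}(E_{\setminus k})\subseteq\mathrm{CVR}(E_{\setminus k})\subseteq\hat\varphi^E(k)\quad\text{for all }k\in N.$$

Suppose $F_n\subseteq\hat\varphi^E$. Then the reservation values of $F_n$ are at least $\hat r^E$. Consider a matching added to $F_n(k)$. Its period-1 matching is stable given those values. Its continuation is an SDS solution, and hence a CVR solution by the induction on $T$. The matching thus belongs to $\Gamma(\hat\varphi^E)(k)=\hat\varphi^E(k)$, and so $F_{n+1}\subseteq\hat\varphi^E$.

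It follows that the SDS reservation values are at least the CVR reservation values. Since SDS continuations are CVR continuations, every SDS solution satisfies Definition 1 for the CVR conjectures. ∎
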